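\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp inequalities for arbitrary measures in the unit polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markovi\'c showed that a sharp integral inequality which is valid in some Hardy spaces of the polydisc is valid in all of them, provided that the measure is a power of a measure in the disc. We obtain the same conclusion, including the correspondence between extremal functions, for an arbitrary measure in $\U^n$, whenever the integrand has degree at least $1000n$. The linear order is optimal: for $n\ge2$ the conclusion fails in every degree below $\max\{2,2n/\pi^2\}$. The proof rests on a substitute for the Riesz factorization. As an application we obtain a Burbea inequality on the diagonal for all positive exponents.
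\end{abstract}

\maketitle

\section{Introduction and the main theorem}

\subsection{Introduction}
The subject of this paper is the dependence of sharp inequalities for Hardy spaces on the exponents of the spaces. Our starting point is a theorem of Markovi\'c, which we state after fixing some notation.

We write $\U$ for the unit disc, $\T$ for the unit circle, and $m_n$ for the Haar probability measure on $\T^n$. Measures in $\U^n$ are positive Borel measures, and $|z|$ is the Euclidean norm. For $q>1$ put
\[
dA_{q-2}(z)=\frac{q-1}{\pi}(1-|z|^2)^{q-2}\,dA(z),\quad z\in\U,
\]
where $dA$ is the area measure.

Throughout, $\Phi:[0,\infty)^m\to[0,\infty)$ is continuous, vanishes if one of the variables does, and is strictly increasing in each variable on $(0,\infty)^m$. For a measure $\nu$ in $\U^n$ and exponents $0<p_j<\infty$ we consider the inequality
\begin{equation}\label{INEQ}
\int_{\U^n}\Phi(|f_1|^{p_1},\dots,|f_m|^{p_m})\,d\nu\le
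\Phi(\|f_1\|_{p_1}^{p_1},\dots,\|f_m\|_{p_m}^{p_m})
\end{equation}
for all $f_j\in H^{p_j}(\U^n)$. We call $(f_1,\dots,f_m)$ an \emph{extremal} if equality holds and no $f_j$ is identically zero.

\begin{theorem}[cf.~\cite{MARKOVIC}]\label{TH.MARKOVIC}
Let $\mu$ be a measure in $\U$ with a positive density. Suppose that, for certain exponents $\tilde p_j$, inequality \eqref{INEQ} holds for the measures $\nu=\mu\times\dots\times\mu$. Then it holds for these measures with any exponents $p_j$. The components of the extremals have no zeros, and the extremals for different exponents are obtained from each other by taking powers.
\end{theorem}

The hypothesis is satisfied by $\Phi=x_1\cdots x_m$ and $\mu=A_{m-2}$ according to Burbea \cite{BURBEA}, and by $\Phi=x^s$ and $\mu=A_{s-2}$, for every real $s>1$, according to Kulikov \cite{KULIKOV}.

The product structure allows one to remove zeros in one variable at a time. For other measures this is impossible, since there is no Riesz factorization in $H^p(\U^n)$ when $n\ge2$. The closest result for such a measure that we know of is due to Brevig, G\'omez-Serrano, Ortega-Cerd\`a and Seip \cite{BGOS}. They proved that for $n\ge2$ the inequality
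\begin{equation}\label{INEQ.BGOS}
\int_\U|f(\lambda,\dots,\lambda)|^p\,dA_{n-2}(\lambda)\le\|f\|_p^p,\quad f\in H^p(\U^n),
\end{equation}
passes from $p=2$ to all $p>2$, by means of Green formulas adapted to this particular measure. For $n=2$ it is false when $p<2$ \cite[Lemma 21]{BBHOP}. A measure in the bidisc may even be a Carleson measure for $H^2$ without being one for $H^1$ \cite{BIDISC}.

These counterexamples concern $\Phi(x)=x$. We will show that the obstruction disappears, for all measures at once, when $\Phi$ is convex enough, and we will find the order in $n$ of the convexity that is needed.

\subsection{Classes of functions in the unit polydisc}
Our reference for the polydisc is \cite{RUDIN}. Let $\A$ be the algebra of functions analytic in $\U^n$ and continuous on its closure. The Cauchy--Szeg\"o and Poisson kernels are
\[
K(z,w)=\prod_{i=1}^n\frac1{1-z_i\overline w_i},\qquad
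P(z,\zeta)=\prod_{i=1}^n\frac{1-|z_i|^2}{|1-z_i\overline\zeta_i|^2},
\]
and $P[\,\cdot\,]$ is the Poisson integral. Put $u_r(z)=u(rz)$. If $\varphi\not\equiv-\infty$ is plurisubharmonic in $\U^n$ and $0<r<1$, then
\begin{equation}\label{SUBMEAN}
\varphi(z)\le P[\varphi_r](z/r),\quad z\in r\U^n,
\end{equation}
and $I_\varphi(r)=\int_{\T^n}\varphi_r\,dm_n$ is a finite, nondecreasing, convex function of $\log r$.

Let $\PP=\PP(\U^n)$ consist of all $u\ge0$ such that $\log u$ is plurisubharmonic (we allow $u\equiv0$) and
\[
\|u\|=\lim_{r\to1^-}\int_{\T^n}u_r\,dm_n<\infty .
\]
An analytic function $f$ is in $H^p(\U^n)$ exactly when $|f|^p\in\PP$, and then $\|f\|_p^p=\||f|^p\|$. Let $\PP_0$ be the class of those $u\in\PP$ for which $\log u$ is pluriharmonic. For every $p>0$,
\begin{equation}\label{P0}
\PP_0=\{|f|^p: f\in H^p(\U^n)\text{ has no zeros}\}.
\end{equation}

\subsection{The main result}
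We say that $\Phi$ has \emph{degree at least} $s$ if there are a partition $J_1,\dots,J_L$ of $\{1,\dots,m\}$ and numbers $\theta_j>0$, whose sum over each $J_l$ equals $1$, such that
\begin{equation}\label{DEGREE}
\Phi(x_1,\dots,x_m)=G(y_1,\dots,y_L),\qquad y_l=\prod_{j\in J_l}x_j^{s\theta_j},
\end{equation}
where $G$ is convex in each variable separately. This property persists if $s$ is decreased. It holds for $\Phi=x_1^{s_1}\cdots x_m^{s_m}$ when $s_1+\dots+s_m\ge s$. For $m=1$ it says that $\Phi(x^{1/s})$ is convex.

The condition to be imposed on a measure is the following.

\medskip
\noindent$(\ast)$ {\it Inequality \eqref{INEQ} holds for at least one choice of the exponents.}
\medskip

Testing with constants, we see that such a measure has mass at most $1$. We state the main theorem for products of measures in polydiscs, so that it contains Theorem \ref{TH.MARKOVIC} as the case $d=1$. The principal case is $\ell=1$, in which $\nu$ is an arbitrary measure in $\U^n$.

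\begin{theorem}\label{TH.MAIN}
Let $\nu=\mu_1\times\dots\times\mu_\ell$, where $\ell\ge1$ and $\mu_k$ is a nonzero measure in $\U^{d_k}$ which satisfies $(\ast)$. Put $n=\sum d_k$ and $d=\max d_k$. If $d\ge2$, suppose that $\Phi$ has degree at least $1000d$. Then \eqref{INEQ} holds for all exponents $0<p_j<\infty$. Furthermore:
\begin{enumerate}
\item every component of an extremal is free of zeros in $\U^n$, and is a product of $\ell$ functions defined in $\U^{d_1},\dots,\U^{d_\ell}$, respectively;
\item the map $(f_j)\mapsto(f_j^{p_j/q_j})$, with all choices of branches, carries the extremals for the exponents $p_j$ onto the extremals for any other exponents $q_j$.
\end{enumerate}
\end{theorem}

The growth of the degree with the dimension cannot be avoided. For a finite measure $\nu$ in $\U^n$ put
\[
C_{p,s}(\nu)=\sup\Big\{\int_{\U^n}|f|^{ps}\,d\nu:\ f\in H^p(\U^n),\ \|f\|_p\le1\Big\}.
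\]

\begin{theorem}\label{TH.ORDER}
If $s\ge1000n$, then $C_{p,s}(\nu)$ is independent of $p\in(0,\infty)$ for every $\nu$. If $n\ge2$ and $0<s<\max\{2,2n/\pi^2\}$, then there is a compactly supported $\nu$ for which $C_{p,s}(\nu)$ depends on $p$.
\end{theorem}

After multiplication by a constant, the latter measure satisfies \eqref{INEQ} with $\Phi=x^s$ for one exponent and violates it for another. We do not determine the exact critical degree; see the remarks at the end of the paper.

\section{Preliminaries for the proof of the main theorem}

\subsection{Logarithmically plurisubharmonic functions}
The first two lemmas are standard. We prove them in the form which we need.

\begin{lemma}\label{LE.BOUNDARY}
Let $u=e^\varphi\in\PP$, $u\not\equiv0$. There are $u^*\in L^1(\T^n)$ and a real measure $\tau$ on $\T^n$ such that, along some sequence $r\to1^-$, we have $u_r\to u^*$ in $L^1$ and $\varphi_rm_n\to\tau$ in the weak$^*$ topology. Moreover,
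\begin{equation}\label{MAJORANT}
u\le e^{P[\tau]}\le P[u^*],
\end{equation}
and for $F\in\A$ and $0<\theta\le1$ we have
\[
\||F|u\|=\int|F|u^*\,dm_n,\qquad \|u^\theta\|=\int(u^*)^\theta\,dm_n .
\]
\end{lemma}

\begin{proof}
Let $w=\sqrt u$. Along a sequence, $w_r$ tends weakly in $L^2(\T^n)$ to some $w^*$. By \eqref{SUBMEAN} applied to $w$ we have $w\le P[w^*]$, so $\|w_r\|_2\le\|w^*\|_2$. The convergence is therefore strong, and $u_r\to u^*=(w^*)^2$ in $L^1$. This gives both formulas for the norms. For $r\ge1/2$ we have $\int|\varphi_r|\,dm_n\le2\|u\|-I_\varphi(1/2)$, so $\tau$ exists along a subsequence. Finally, \eqref{SUBMEAN} and Jensen's inequality give \eqref{MAJORANT} in the limit.
\end{proof}

For $a\in\U^n$ let
\[
\psi_a(z)=\Big(\frac{a_i-z_i}{1-\overline a_iz_i}\Big)_{i=1}^n,\qquad
v_a(z)=\prod_{i=1}^n\frac{|1-\overline a_iz_i|^2}{1-|a_i|^2},\qquad
Y(a)=\sum_{i=1}^n\log\frac1{1-|a_i|^2}.
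\]

\begin{lemma}\label{LE.MOBIUS}
The map $T_au=(uv_a)\circ\psi_a$ is a norm preserving involution of $\PP$. In particular, $u\le\|u\|e^Y$ for $u\in\PP$.
\end{lemma}

\begin{proof}
It is an involution because $\psi_a$ is one and $v_a\circ\psi_a=1/v_a$. By \eqref{SUBMEAN} and Lemma \ref{LE.BOUNDARY}, $T_au$ is majorized by $P[u^*v_a]\circ\psi_a$, which is harmonic in each variable. Since $v_a=1/P(a,\cdot)$ on $\T^n$, we get $\|T_au\|\le P[u^*v_a](a)=\|u\|$. Applying this to $T_au$ gives equality. Lastly, $u(a)e^{-Y(a)}=T_au(0)\le\|u\|$.
\end{proof}

Write $\kappa\in\mathbf Z^n$ as the difference $\kappa^+-\kappa^-$ of its positive and negative parts. The \emph{bidegree} of $\zeta^\kappa$ is $(\sum_i\kappa_i^+,\sum_i\kappa_i^-)$. For a function $b$ on $\T^n$ we denote by $b_{jk}$ the sum of the terms of bidegree $(j,k)$ in its Fourier series. Pluriharmonic functions involve only the bidegrees with $jk=0$. The next lemma controls the other bidegrees of a plurisubharmonic function, with a constant independent of $n$.

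\begin{lemma}\label{LE.MIXED}
In the setting of Lemma \ref{LE.BOUNDARY} put $\Lambda=\tau(\T^n)-I_\varphi(1/2)\ge0$. If $b$ is a trigonometric polynomial all of whose terms have bidegree $(j,k)$, where $j,k\ge1$, then
\[
\Big|\int b\,d\tau\Big|\le3(j+k)\|b\|_\infty\Lambda .
\]
\end{lemma}

\begin{proof}
Assume first that $\varphi$ is plurisubharmonic near the closed polydisc. For $0<t<1$ and $\zeta\in\T^n$ put
\[
P_t\varphi(\zeta)=P[\varphi](t\zeta),\qquad
Q_t\varphi(\zeta)=\int_\T\frac{1-t^2}{|\lambda-t|^2}\,\varphi(\lambda\zeta)\,dm_1(\lambda).
\]
Both functions majorize $\varphi_t$, the second one because $\lambda\mapsto\varphi(\lambda\zeta)$ is subharmonic. Both have the mean value $I_\varphi(1)$. Hence
\[
\|Q_t\varphi-P_t\varphi\|_{L^1}\le2(I_\varphi(1)-I_\varphi(t)).
\]
With $N=j+k$, a comparison of Fourier coefficients gives
\[
\int b\,(Q_t\varphi-P_t\varphi)\,dm_n=(t^{|j-k|}-t^N)\int b\varphi\,dm_n .
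\]
Choose $t=1-1/N\ge1/2$. Since $|j-k|\le N-2$, the factor on the right is at least $t^{N-1}(t^{-1}-t)\ge2/(eN)$. Thus
\[
\Big|\int b\varphi\,dm_n\Big|\le3N\|b\|_\infty(I_\varphi(1)-I_\varphi(1/2)).
\]
In general we apply this to $\varphi_r$ and pass to the limit, using the continuity of $I_\varphi$ at $1/2$.
\end{proof}

\subsection{A theorem on extremal functions}
The following theorem is the central step.

\begin{theorem}\label{TH.EXTREMAL}
Let $s\ge1000n$ and let $\nu$ be a measure in $\U^n$. Suppose that $u\in\PP$, $\|u\|=1$, $0<\int u^s\,d\nu<\infty$, and
\begin{equation}\label{MAX}
\int v^s\,d\nu\le\|v\|^s\int u^s\,d\nu\quad\text{for all }v\in\PP .
\end{equation}
Then $u=|g|^2$ for an invertible element $g$ of $\A$.
\end{theorem}

We keep these hypotheses until the end of the subsection. Let $\varphi$, $u^*$, $\tau$ be as in Lemma \ref{LE.BOUNDARY}, and introduce the probability measures
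\[
d\rho=\frac{u^s\,d\nu}{\int u^s\,d\nu}\quad\text{in }\U^n,\qquad d\sigma=u^*\,dm_n\quad\text{on }\T^n .
\]
We may and will assume that
\begin{equation}\label{CENTER}
\int z_i\,d\rho=0,\quad i=1,\dots,n.
\end{equation}
Indeed, $c\mapsto\int(c-z_i)/(1-\overline cz_i)\,d\rho$ is continuous on $\overline\U$ and equals the identity on $\T$, so it has a zero $a_i\in\U$. By Lemma \ref{LE.MOBIUS} we may replace $u$ by $T_au$, and $\nu$ by the image of $v_a^{-s}\nu$ under $\psi_a$. This affects neither the hypotheses nor the conclusion, and it replaces $\rho$ by its image under $\psi_a$.

Taking $v=|F|u$ in \eqref{MAX} we get
\begin{equation}\label{BASIC}
\int|F|^s\,d\rho\le\Big(\int|F|\,d\sigma\Big)^s,\quad F\in\A .
\end{equation}
Put here $F=e^{\varepsilon h}$ with $h\in\A$, and expand at $\varepsilon=0$ for real and for imaginary $\varepsilon$. The terms of the first and second order give
\begin{gather}
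\int h\,d\rho=\int h\,d\sigma,\label{MOMENTS}\\
s\int|h|^2\,d\rho\le\int|h|^2\,d\sigma\quad\text{if }\int h\,d\rho=0.\label{VARIANCE}
\end{gather}
We will also use the entropy $H=\int u^*\log u^*\,dm_n$ and the following consequence of Jensen's inequality, valid for bounded real $b$:
\begin{equation}\label{GIBBS}
\int b\,d\sigma\le H+\log\int e^b\,dm_n .
\end{equation}

The proof needs four lemmas. The first two show that $\rho$ is concentrated near the origin.

\begin{lemma}\label{LE.TAIL}
We have $\int e^{500Y}d\rho\le e^7$. Moreover, $\varphi\in L^1(\rho)$ and
\begin{equation}\label{ENTROPY}
H\le\int\varphi\,d\rho\le\int Y\,d\rho\le0.014 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and $c\in\U$, and consider the smooth function
\[
\chi(t)=\log\int|1-\overline cz_i|^{-t}\,d\rho .
\]
For $|t|\le1/2$ the argument of $F=(1-\overline cz_i)^{-t}$ is at most $\pi|t|/2$ in modulus, and $\cos(\pi t/2)\ge4^{-t^2}$. Hence $|F|\le4^{t^2}\re F$. By \eqref{BASIC} and \eqref{MOMENTS},
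\[
\chi(st)\le s\chi(t)+st^2\log4 .
\]
Take $t=\pm s^{-k}$, multiply by $s^{k-1}$, and sum over $k\ge1$. As $\chi(0)=0$, we find
\[
\chi(\pm1)\le\pm\chi'(0)+\frac{\log4}{s-1}.
\]
By \eqref{CENTER}, $\chi(-1)\ge\log|\int(1-\overline cz_i)\,d\rho|=0$. Thus $\chi(1)\le(\log16)/(s-1)$, and \eqref{MOMENTS} gives
\[
\int\frac{1-|c|^2}{|1-\overline c\zeta_i|^2}\,d\sigma(\zeta)
=\re\int\Big(\frac2{1-\overline cz_i}-1\Big)d\rho
\le2e^{\chi(1)}-1\le e^{2\chi(1)}\le256^{1/(s-1)}.
\]
Now \eqref{BASIC} with $F=(1-\overline cz_i)^{-2}$ yields
\[
\int|1-\overline cz_i|^{-2s}\,d\rho\le260\,(1-|c|^2)^{-s}.
\]
Integrate this with respect to $dA_{q-2}(c)$, where $q=3s/2$. On the left use the standard estimate $(1-|z_i|^2)^q|f(z_i)|^2\le\int|f|^2dA_{q-2}$ for the analytic function $f(c)=(1-c\overline z_i)^{-s}$. The result is
\[
\int(1-|z_i|^2)^{-s/2}\,d\rho\le260\,\frac{3s-2}{s-2}\le e^7 .
\]
Since $e^{500Y}\le e^{sY/(2n)}\le\frac1n\sum_i(1-|z_i|^2)^{-s/2}$, the first assertion follows. Jensen's inequality then gives $\int Y\,d\rho\le7/500$.

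By Lemma \ref{LE.MOBIUS}, $\varphi\le Y$. For $0<\theta<1$ take $v=u^{1-\theta}$ in \eqref{MAX} to obtain
\[
\int e^{-\theta s\varphi}\,d\rho\le\Big(\int(u^*)^{1-\theta}\,dm_n\Big)^s .
\]
Hence $\varphi\in L^1(\rho)$. By Jensen's inequality and $\log x\le x-1$,
\[
\int\varphi\,d\rho\ge\int\frac{u^*-(u^*)^{1-\theta}}{\theta}\,dm_n .
\]
The last integrand increases to $u^*\log u^*$ as $\theta$ decreases to $0$.
\end{proof}

For $\zeta\in\T^n$ put
\[
S_\zeta(z)=\sum_{i=1}^nz_i\overline\zeta_i,\qquad W_\zeta=\max\{|S_\zeta|,4Y\}.
\]
We omit the index when $\zeta$ is fixed. Note that $|z|^2\le Y(z)$.

\begin{lemma}\label{LE.LINEAR}
For every $\zeta\in\T^n$,
\[
\int|z|^2\,d\rho\le0.001,\qquad\int|S|^2\,d\rho\le0.0015,\qquad
\int_{\{W>1/4\}}e^{26W}\,d\rho\le e^{-8}.
\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{VARIANCE} for $h=z_1,\dots,z_n$. Let $X=\re S$. By rotation invariance and Parseval's identity,
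\[
\int X^{2k}dm_n=4^{-k}\binom{2k}k\sum_{|\alpha|=k}\Big(\frac{k!}{\alpha!}\Big)^2\le4^{-k}\binom{2k}kk!\,n^k .
\]
Thus $\int e^{X^2/(2n)}dm_n\le\sum_k\binom{2k}k8^{-k}=\sqrt2$. By \eqref{GIBBS} and \eqref{ENTROPY},
\[
\int X^2\,d\sigma\le2n(0.014+\log\sqrt2)\le\tfrac34n .
\]
The same is true of $\operatorname{Im}S$, so the second estimate follows from \eqref{VARIANCE}.

Let $t=125\sqrt2$. Then $|tX/s|\le1/2$, and $e^x\le1+x+0.6x^2$ for $|x|\le1/2$. Since $\int X\,d\sigma=0$, inequality \eqref{BASIC} for $F=e^{tS/s}$ gives
\[
\int e^{tX}d\rho\le(1+0.45\,nt^2/s^2)^s\le e^{14.1}.
\]
This also holds with $-X$ and $\pm\operatorname{Im}S$ in place of $X$. Consequently
\[
\int e^{125W}d\rho\le\int e^{125|S|}d\rho+\int e^{500Y}d\rho\le4e^{14.1}+e^7\le e^{16}.
\]
The third integral of the lemma is therefore at most $e^{16-99/4}$.
\end{proof}

Next we construct the function which will turn out to represent $u$.

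\begin{lemma}\label{LE.OUTER}
There is $g\in\A$, with $\log g\in\A$, such that
\begin{equation}\label{G.MOMENTS}
\int h|g|^2\,dm_n=\int h\,d\rho,\quad h\in\A .
\end{equation}
It has the form $g=\int K(\cdot,z)\omega(z)\,d\rho(z)$, where $|\omega|\le5/4$.
\end{lemma}

\begin{proof}
For $0\le t<1$ we have
\begin{equation}\label{LOGSERIES}
\sum_{l\ge2}\frac{t^l}l\le\log\frac1{1-t^2}.
\end{equation}
Hence $|K(\zeta,z)-1|\le e^{|S(z)|+Y(z)}-1$. Where $W\le1/4$, this is at most $\frac32(|S|+Y)$. By the two preceding lemmas,
\begin{equation}\label{K.SMALL}
\int|K(\zeta,z)-1|\,d\rho(z)\le\tfrac32(0.039+0.014)+e^{-8}<\tfrac1{12},\quad\zeta\in\T^n .
\end{equation}

Let $\mathcal B=\{f\in\A:\|f-1\|_\infty\le1/9\}$. For $f\in\mathcal B$ the values of $1/\overline f$, and so also their mean, lie in the closed disc with the diameter $[9/10,9/8]$. It follows that the functions
\[
\omega_f=\frac{1/\overline f}{\int(1/\overline f)\,d\rho}
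\]
satisfy $|\omega_f|\le5/4$ and
\[
\|\omega_{f_1}-\omega_{f_2}\|_\infty\le\tfrac{10}9\big(1+\tfrac54\big)\big(\tfrac98\big)^2\|f_1-f_2\|_\infty\le4\|f_1-f_2\|_\infty .
\]
Define
\[
\mathcal Tf=\int K(\cdot,z)\omega_f(z)\,d\rho(z)=1+\int(K(\cdot,z)-1)\omega_f(z)\,d\rho(z).
\]
Since $|K(\cdot,z)|\le2^ne^{Y(z)}$, dominated convergence shows that $\mathcal Tf\in\A$. By \eqref{K.SMALL} and the maximum principle, $\mathcal T$ maps $\mathcal B$ into itself with Lipschitz constant at most $1/3$. Let $f$ be its fixed point.

We have $\overline{\omega_f}=c/f$ for a constant $c$. For $h\in\A$, Fubini's theorem and Cauchy's formula give
\[
\int hf\,\overline f\,dm_n=\int hf\,\overline{\omega_f}\,d\rho=c\int h\,d\rho .
\]
For $h=1$ this shows that $c=\|f\|_2^2\ge|f(0)|^2=1$. Take $g=f/\sqrt c$.
\end{proof}

We now compare $|g|^2$ with the balayage $B(\zeta)=\int P(z,\zeta)\,d\rho(z)$.

\begin{lemma}\label{LE.ERROR}
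The function $E=B-|g|^2$ on $\T^n$ has an absolutely convergent Fourier series. We have $E_{jk}=0$ if $jk=0$, and
\[
\|E_{jk}\|_\infty\le0.52\,(j+k)^{-4},\quad j,k\ge1 .
\]
\end{lemma}

\begin{proof}
The Fourier coefficients of $P(z,\cdot)$, and those of $K(\cdot,z)$, have absolute sum at most $4^ne^{Y(z)}$. Since $\int e^{500Y}d\rho<\infty$, this gives the absolute convergence and justifies the termwise integrations below. The function $E$ is real, and $\int hE\,dm_n=0$ for $h\in\A$ by \eqref{G.MOMENTS}. Hence $E_{jk}=0$ for $jk=0$.

Fix $\zeta\in\T^n$ and $j,k\ge1$, and let $N=j+k$. For $z,w\in\U^n$ put $x_i=\zeta_i\overline z_i$ and $y_i=\overline\zeta_iw_i$. Let $Z(z,w)$ be the coefficient of $\lambda^j\eta^k$ in
\[
\prod_{i=1}^n\Big(1+\sum_{l\ge1}\lambda^lx_i^l+\sum_{l\ge1}\eta^ly_i^l\Big)
=\prod_{i=1}^n\frac{1-\lambda\eta x_iy_i}{(1-\lambda x_i)(1-\eta y_i)}=e^{D(\lambda,\eta)},
\]
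where
\[
D(\lambda,\eta)=\sum_{l\ge1}\frac1l\sum_{i=1}^n\big(\lambda^lx_i^l+\eta^ly_i^l-\lambda^l\eta^lx_i^ly_i^l\big).
\]
At $\lambda=\eta=1$ the product equals $K(\zeta,z)\overline{K(\zeta,w)}/K(w,z)$, which is $P(z,\zeta)$ if $w=z$. Its part of bidegree $(j,k)$ in $\zeta$ is $Z(z,w)$. Therefore
\begin{equation}\label{E.FORMULA}
E_{jk}(\zeta)=\int Z(z,z)\,d\rho(z)-\iint K(w,z)Z(z,w)\omega(z)\overline{\omega(w)}\,d\rho(z)\,d\rho(w).
\end{equation}
Put $M=W(z)+W(w)$, and note that $|K(w,z)|\le e^{(Y(z)+Y(w))/2}\le e^{M/8}$. We estimate $Z$ in two ways.

First let $R(z)=\max\{|S(z)|,|z|\}$. For all $l\ge1$ the sums $\sum x_i^l$, $\sum y_i^l$ and $\sum x_i^ly_i^l$ are bounded in modulus by $R(z)^l$, $R(w)^l$ and $R(z)^lR(w)^l$, respectively. So $e^D$ is majorized coefficientwise by
\[
\frac1{(1-\lambda R(z))(1-\eta R(w))(1-\lambda\eta R(z)R(w))},
\]
and $|Z|\le(1+\min\{j,k\})R(z)^jR(w)^k$. Now $W\le1/4$ implies $R\le1/4$, and $N^54^{2-N}\le64$ for all integers $N\ge2$. Hence
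\begin{equation}\label{Z.NEAR}
N^4|Z(z,w)|\le64R(z)R(w)\quad\text{if }W(z),W(w)\le1/4 .
\end{equation}

For the second estimate, given a power series $F=\sum F_{ab}\lambda^a\eta^b$, write $[F]_0=\sum|F_{ab}|$ and $[F]_4=\sum(a+b)^4|F_{ab}|$. The inequality $(t_1+\dots+t_l)^4\le l^3\sum t_i^4$ gives $[D^l]_4\le l^4[D]_4[D]_0^{l-1}$. Since $l^3\le8^{l-1}$, we obtain
\[
N^4|Z|\le[e^D]_4\le[D]_4\,e^{8[D]_0}.
\]
By \eqref{LOGSERIES} and $2|x_iy_i|^l\le|z_i|^{2l}+|w_i|^{2l}$, the number $[D]_0$ is at most the sum of the values of $|S|+\frac32Y$ at $z$ and at $w$. Thus $[D]_0\le\frac{11}8M$. Similarly, $[D]_4$ is at most the sum of
\[
|S(z)|+2\sum_{i=1}^n\sum_{l\ge2}l^3|z_i|^l
\le|S(z)|+16\sum_{i=1}^n\frac{|z_i|^2}{(1-|z_i|)^4}
\le|S(z)|+256\,Y(z)e^{4Y(z)}
\]
and the same expression in $w$. Thus $[D]_4\le65Me^M$. For all $z$ and $w$ we therefore have
\begin{equation}\label{Z.FAR}
e^{M/8}N^4|Z(z,w)|\le65Me^{-7M/8}e^{13M}\le30e^{13M}.
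\end{equation}

Let $\tilde\rho$ be any probability measure on $\U^n\times\U^n$ with both marginals equal to $\rho$. Use \eqref{Z.NEAR} where it applies, and \eqref{Z.FAR} with $M\le2\max\{W(z),W(w)\}$ elsewhere. Lemma \ref{LE.LINEAR} gives
\begin{align*}
N^4\int e^{M/8}|Z|\,d\tilde\rho
&\le64e^{1/16}\int R^2\,d\rho+60\int_{\{W>1/4\}}e^{26W}d\rho\\
&\le0.16\,e^{1/16}+60e^{-8}<\tfrac15 .
\end{align*}
This applies to both integrals in \eqref{E.FORMULA}, so $N^4|E_{jk}(\zeta)|\le\frac15(1+\frac{25}{16})<0.52$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH.EXTREMAL}]
Let $\Gamma=P[\tau]-\varphi$. This function is nonnegative and superharmonic, and its mean value over $\frac12\T^n$ is the number $\Lambda$ of Lemma \ref{LE.MIXED}. For $z\in\frac12\U^n$, inequality \eqref{SUBMEAN} gives $\Gamma(z)\ge\int P(2z,\zeta)\Gamma(\zeta/2)\,dm_n(\zeta)$. Since $|1-x|^2\le\exp(-2\re x+|x|^2)$, we have
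\[
P(2z,\zeta)\ge\max\{0,1-4|z|^2\}\,e^{-4|S_\zeta(z)|-4|z|^2}\ge1-4|S_\zeta(z)|-8|z|^2 .
\]
The last expression is negative outside $\frac12\U^n$. Hence, for every $z\in\U^n$,
\[
\Gamma(z)\ge\int\big(1-4|S_\zeta(z)|-8|z|^2\big)\Gamma(\zeta/2)\,dm_n(\zeta).
\]
Integrating and using Lemma \ref{LE.LINEAR}, we get
\begin{equation}\label{GAIN}
\int\Gamma\,d\rho\ge\tfrac45\Lambda .
\end{equation}
On the other hand, $\sum_{j,k\ge1}(j+k)^{-3}=\sum_{N\ge1}(N^{-2}-N^{-3})<0.45$. Lemmas \ref{LE.MIXED} and \ref{LE.ERROR} thus give
\begin{equation}\label{LOSS}
\Big|\int E\,d\tau\Big|\le3\cdot0.52\cdot0.45\,\Lambda\le\tfrac34\Lambda .
\end{equation}

Put $\gamma=|g|^2$, so that $\int\gamma\,dm_n=1$. Apply \eqref{G.MOMENTS} and \eqref{MOMENTS} to $h=\log g$, and then use \eqref{GIBBS}, \eqref{ENTROPY}, \eqref{GAIN} and \eqref{LOSS}. We obtain
\begin{align*}
\int\gamma\log\gamma\,dm_n&=\int\log\gamma\,d\sigma\le H\le\int\varphi\,d\rho\\
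&=\int B\,d\tau-\int\Gamma\,d\rho\le\int\gamma\,d\tau-\frac\Lambda{20}.
\end{align*}
Let $b_r=\varphi_r-\log\gamma$ on $\T^n$. Along the sequence of Lemma \ref{LE.BOUNDARY},
\[
0\le\int(e^{b_r}-1-b_r)\gamma\,dm_n\longrightarrow\int\gamma\log\gamma\,dm_n-\int\gamma\,d\tau\le-\frac\Lambda{20}.
\]
Therefore $\Lambda=0$ and the limit is zero. As $\gamma$ is bounded away from zero and $e^b-1-b\ge\frac13\min\{b^2,|b|\}$, it follows that $b_r\to0$ in $L^1$. Hence $\tau=(\log\gamma)m_n$ and $P[\tau]=\log|g|^2$. Since $\Lambda=0$, the function $\Gamma$ vanishes somewhere, and so everywhere by the minimum principle. Thus $u=|g|^2$.
\end{proof}

\begin{remark}
Several of the devices above are classical. Centering an extremal by an automorphism and testing its second variation with coordinate functions is the method of Hersch \cite{HERSCH} and of Frank and Lieb \cite{FRANK.LIEB}. The comparison of $|F|$ with $\re F$ in Lemma \ref{LE.TAIL} comes from the usual proof that functions of positive real part lie in $H^p$ for $p<1$; see \cite{DUREN}. The comparison of $\sigma$ with an exponential density having the same moments is the minimum entropy argument; see \cite{CSISZAR}.
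\end{remark}

\subsection{A substitute for the Riesz factorization}
Let
\[
\KK=\{v\in\PP_0:\|v\|\le1\}\cup\{0\}.
\]
By \eqref{P0} and the theorems of Montel and Hurwitz, $\KK$ is a compact metrizable space under locally uniform convergence. In the disc every $u\in\PP$ with $\|u\|\le1$ is majorized by one element of $\KK$. In the polydisc this remains true on average.

\begin{theorem}\label{TH.RIESZ}
Let $s\ge1000n$, $u\in\PP$ and $\|u\|\le1$. There is a Borel probability measure $\Pi$ on $\KK$ such that
\begin{equation}\label{RIESZ}
u(z)^s\le\int_\KK v(z)^s\,d\Pi(v)\quad\text{for all }z\in\U^n .
\end{equation}
\end{theorem}

\begin{proof}
Let $\nu\ne0$ be a finite measure with finite support. We first show that $\int v^sd\nu$ attains its maximum over $\{v\in\PP:\|v\|\le1\}$. Let $e^{\varphi_k}$ be a maximizing sequence. Then $\varphi_k\le Y$, and $\varphi_k$ does not tend to $-\infty$ locally uniformly. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{HORMANDER}, a subsequence converges in $L^1_{\mathrm{loc}}$, and almost everywhere, to a plurisubharmonic function $\phi$ which satisfies $\limsup\varphi_k\le\phi$ at every point. By Fatou's lemma, the mean value of $e^\phi$ over $r_1\T\times\dots\times r_n\T$ is at most $1$ for almost all $(r_1,\dots,r_n)$. These means increase with each $r_i$, so $\|e^\phi\|\le1$. Thus $e^\phi$ is a maximizer. It has norm $1$ by homogeneity, and belongs to $\KK$ by Theorem \ref{TH.EXTREMAL}. Consequently
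\begin{equation}\label{FINITE}
\int u^s\,d\nu\le\max_{v\in\KK}\int v^s\,d\nu .
\end{equation}

Now fix points $z^1,\dots,z^N\in\U^n$. Consider the set of those $y\in\mathbf R^N$ for which there is a probability measure $\Pi$ on $\KK$ with $y_l\le\int v(z^l)^sd\Pi(v)$ for all $l$. This set is closed and convex. If it did not contain the vector $(u(z^l)^s)_l$, a linear functional would separate the two strictly. Its coefficients would be nonnegative, because the set is stable under decreasing any coordinate, and this would contradict \eqref{FINITE}.

So \eqref{RIESZ} can be satisfied at any finite set of points. For each point it is a closed condition on $\Pi$ in the weak$^*$ compact set of probability measures on $\KK$. Hence it can be satisfied at all points simultaneously.
\end{proof}

\section{The proof of the main theorem}

We begin with a single factor, for which we prove a somewhat stronger statement.

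\begin{proposition}\label{PR.BLOCK}
Let $\mu\ne0$ be a measure in $\U^d$ which satisfies $(\ast)$. If $d\ge2$, suppose that $\Phi$ has degree at least $1000d$. Then
\begin{equation}\label{BLOCK}
\int\Phi(u_1,\dots,u_m)\,d\mu\le\Phi(\|u_1\|,\dots,\|u_m\|),\quad u_j\in\PP(\U^d).
\end{equation}
If equality holds and no $u_j$ is identically zero, then all $u_j$ belong to $\PP_0$.
\end{proposition}

\begin{proof}
By $(\ast)$ and \eqref{P0}, inequality \eqref{BLOCK} holds when all $u_j$ are in $\PP_0\cup\{0\}$. We may suppose that $t_j=\|u_j\|>0$ for all $j$.

For $d=1$ we argue as in \cite{MARKOVIC}. By \eqref{MAJORANT} there are $v_j\in\PP_0$ with $u_j\le v_j$ and $\|v_j\|=t_j$, which proves \eqref{BLOCK}. In the case of equality, strict monotonicity of $\Phi$ gives a point of $\U$ at which $u_j=v_j$ for all $j$. The maximum principle for $\log(u_j/v_j)$ then shows that $u_j\equiv v_j$.

Let $d\ge2$ and $s=1000d$, and write $\Phi$ in the form \eqref{DEGREE}. Fix one set $J$ of the partition and put
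\[
U=\prod_{j\in J}(u_j/t_j)^{\theta_j}.
\]
Then $U\in\PP$, and $\|U\|\le1$ by H\"older's inequality. Let $G_z(y)$ be the value of $\Phi$ at the point with the coordinates $t_jy^{1/s}$ for $j\in J$ and $u_j(z)$ for $j\notin J$. The function $G_z$ is convex and nondecreasing, $G_z(0)=0$, and the integrand in \eqref{BLOCK} equals $G_z(U(z)^s)$. Theorem \ref{TH.RIESZ} and Jensen's inequality give
\[
\int G_z(U^s)\,d\mu\le\int_\KK\int G_z(v^s)\,d\mu\,d\Pi(v)\le\sup_{v\in\KK}\int G_z(v^s)\,d\mu .
\]
It is thus enough to prove \eqref{BLOCK} with $u_j$ replaced by $t_jv$ for $j\in J$, where $v\in\KK$. Doing this for each set of the partition in turn, we arrive at functions in $\PP_0\cup\{0\}$ with norms at most $t_j$. This proves \eqref{BLOCK}.

Suppose that equality holds, and keep the notation. By \eqref{BLOCK},
\[
\int G_z(v^s)\,d\mu\le\Phi(t_1,\dots,t_m)=\int G_z(U^s)\,d\mu\quad\text{for }v\in\PP,\ \|v\|\le1 .
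\]
Put $d\mu'=G_z'(U(z)^s)\,d\mu$, where $G_z'$ is the right derivative. We have $G_z(y)\le yG_z'(y)\le G_z(2y)$, and $\int G_z(2U^s)\,d\mu<\infty$ by \eqref{BLOCK}. Hence $0<\int U^sd\mu'<\infty$. Integrating the inequality
\[
G_z(v^s)\ge G_z(U^s)+G_z'(U^s)(v^s-U^s),
\]
we find that $\int v^sd\mu'\le\int U^sd\mu'$ whenever $\|v\|\le1$. By homogeneity $\|U\|=1$, and by Theorem \ref{TH.EXTREMAL} the function $\log U$ is pluriharmonic. Up to a constant it is a combination of the plurisubharmonic functions $\log u_j$, $j\in J$, with positive coefficients. So each of them is pluriharmonic. Since $J$ was arbitrary, the proof is complete.
\end{proof}

To pass to products we follow the induction of \cite{MARKOVIC}. We take from Section 2.2 of that paper the following facts about $f\in H^p(\U^d\times\U^{n-d})$. For each $z\in\U^d$ we have $f(z,\cdot)\in H^p(\U^{n-d})$. The boundary function $f(z,\zeta)$ of $f(z,\cdot)$ may be chosen analytic in $z$ for almost every $\zeta\in\T^{n-d}$. The function
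\[
U(z)=\|f(z,\cdot)\|_p^p=\int|f(z,\zeta)|^p\,dm_{n-d}(\zeta)
\]
is continuous, and $\|U\|=\|f\|_p^p$. Being a continuous increasing limit of the logarithmically plurisubharmonic functions $\int|f(z,r\zeta)|^pdm_{n-d}(\zeta)$, it belongs to $\PP(\U^d)$.

\begin{proof}[Proof of Theorem \ref{TH.MAIN}]
For $\ell=1$, the inequality and assertion (1) follow from Proposition \ref{PR.BLOCK} with $u_j=|f_j|^{p_j}$. Let $\ell\ge2$, and suppose that the inequality is known for $\ell-1$ factors. Fix any $k$, denote the variable in $\U^{d_k}$ by $z$, and put $U_j(z)=\|f_j(z,\cdot)\|_{p_j}^{p_j}$. Integrating first in the other variables and then using Proposition \ref{PR.BLOCK}, we get
\[
\int\Phi(\dots,|f_j|^{p_j},\dots)\,d\nu\le\int\Phi(\dots,U_j,\dots)\,d\mu_k\le\Phi(\dots,\|f_j\|_{p_j}^{p_j},\dots).
\]
This is \eqref{INEQ}.

For an extremal the second inequality is an equality. Hence $U_j=|g_{jk}|^{p_j}$, where $g_{jk}$ is analytic and free of zeros in $\U^{d_k}$. The function $F=f_j/g_{jk}$ satisfies
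\[
\int|F(z,\zeta)|^{p_j}\,dm_{n-d_k}(\zeta)=1,\quad z\in\U^{d_k}.
\]
For almost every $\zeta$, the mean value of $|F(\cdot,\zeta)|^{p_j}$ over $\frac12\T^{d_k}$ is at least $|F(0,\zeta)|^{p_j}$. Integration in $\zeta$ shows that the two are equal almost everywhere. The geometric mean lies between them, so $|F(\cdot,\zeta)|$ is equal to $|F(0,\zeta)|$ on that torus. By the maximum principle $F(\cdot,\zeta)$ is constant. Since functions in a Hardy space are determined by their boundary values, $F$ does not depend on $z$.

This is true for every $k$. Therefore $f_j$ is a nonzero constant multiple of $\prod_kg_{jk}$, which proves (1). In particular $f_j^{p_j/q_j}$ is defined and analytic in $\U^n$. Replacing $(f_j,p_j)$ by $(f_j^{p_j/q_j},q_j)$ changes neither side of \eqref{INEQ}. The roles of $p_j$ and $q_j$ may be exchanged, and (2) follows.
\end{proof}

\section{On the degree condition}

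We use two known inequalities. Weissler's inequality \cite{WEISSLER} states that
\begin{equation}\label{WEISSLER}
\|f_{1/\sqrt q}\|_2\le\|f\|_{2/q},\quad q>1,
\end{equation}
for $f\in H^{2/q}(\U)$. By the case $d=1$ of Theorem \ref{TH.MAIN}, with $\Phi=x^q$, it holds in every polydisc. Bonami's two-point inequality \cite{BONAMI} states that
\begin{equation}\label{BONAMI}
\Big(\frac{|x+y|^{2s}+|x-y|^{2s}}2\Big)^{1/s}\le|x|^2+(2s-1)|y|^2,\quad s\ge1,
\end{equation}
for real $x,y$. It extends to complex $x,y$, since for given moduli the left side is largest when $x\overline y$ is real.

\begin{proof}[Proof of Theorem \ref{TH.ORDER}]
If $s\ge1000n$, then Theorem \ref{TH.RIESZ} and \eqref{P0} show that $C_{p,s}(\nu)=\sup_{v\in\KK}\int v^sd\nu$ for every $p$.

Let $n\ge2$ and $s<2$. Choose $q$ with $\max\{1,s\}<q<2$ and put $r=(2q)^{-1/2}>1/2$. Let $\nu$ be the image of $m_1$ under $\lambda\mapsto(r\lambda,r\lambda,0,\dots,0)$. Denote by $a_{jk}$ the coefficient of $z_1^jz_2^k$ in $f\in H^{2/q}(\U^n)$. By the Cauchy--Schwarz inequality and \eqref{WEISSLER},
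\[
\int|f|^2d\nu=\sum_{N\ge0}r^{2N}\Big|\sum_{j+k=N}a_{jk}\Big|^2
\le\sum_{N\ge0}\frac{N+1}{2^Nq^N}\sum_{j+k=N}|a_{jk}|^2\le\|f\|_{2/q}^2 .
\]
As $s<q$, Jensen's inequality gives $C_{2/q,s}(\nu)=1$. But $f=z_1+z_2$ has modulus $2r>1$ on the support of $\nu$, while
\[
\lim_{p\to0}\|f\|_p=\exp\int\log|f|\,dm_n=1 .
\]
Thus $C_{p,s}(\nu)>1$ for small $p$.

Finally, let $2\le s<2n/\pi^2$. Choose $\beta\in(\pi/n,\pi/2)$ with $sn\beta^2<2$. Put $a=\tan(\beta/2)$, $w=(a,\dots,a)$ and $\nu=\delta_w+\delta_{-w}$. Let $k_\pm$ be the kernels $K(\cdot,\pm w)$, normalized in $H^2$. Then
\[
c=\langle k_+,k_-\rangle=\Big(\frac{1-a^2}{1+a^2}\Big)^n=\cos^n\beta\ge1-\frac{n\beta^2}2>1-\frac1s .
\]
Write $k_\pm=\sqrt{(1+c)/2}\,e_0\pm\sqrt{(1-c)/2}\,e_1$, where $e_0,e_1$ are orthonormal. By \eqref{BONAMI},
\[
(1-a^2)^n\Big(\frac12\int|f|^{2s}d\nu\Big)^{1/s}
\le\frac{1+c}2|\langle f,e_0\rangle|^2+(2s-1)\frac{1-c}2|\langle f,e_1\rangle|^2,
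\]
with equality for $f=e_0$. Since $(2s-1)(1-c)<1+c$, the supremum $C_{2,s}(\nu)$ is attained only at the unimodular multiples of $e_0$.

On the diagonal, $e_0$ is a multiple of $(1-a\lambda)^{-n}+(1+a\lambda)^{-n}$. This function has a simple zero at the point $\lambda=\mathrm i\,a^{-1}\tan(\pi/(2n))$ of $\U$. So $e_0$ is not the square of an analytic function. By Montel's theorem, $C_{4,s}(\nu)$ is attained at some $f$ with $\|f\|_4=1$. Then $f^2$ is a unit vector in $H^2$ which is not a multiple of $e_0$. Hence $C_{4,s}(\nu)<C_{2,s}(\nu)$.
\end{proof}

\section{On the Burbea inequality}

\subsection{The Burbea inequality on the diagonal}
Let $(m)_k=m(m+1)\cdots(m+k-1)$ and $(m)_\alpha=\prod_i(m)_{\alpha_i}$. Burbea \cite[Theorem 4.1]{BURBEA} proved that, if $m\ge2$, $f_j\in H^2(\U^n)$ and $F=f_1\cdots f_m=\sum a_\alpha z^\alpha$, then
\begin{equation}\label{BURBEA}
\sum_\alpha\frac{\alpha!}{(m)_\alpha}|a_\alpha|^2\le\prod_{j=1}^m\|f_j\|_2^2 .
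\end{equation}
For $F\not\equiv0$ equality holds exactly when all $f_j$ are multiples of one kernel $K(\cdot,w)$. We deduce an inequality of the type \eqref{INEQ.BGOS} with no lower bound on the exponents.

\begin{theorem}\label{TH.DIAGONAL}
Let $m\ge1000n$, $0<p_j<\infty$ and $f_j\in H^{p_j}(\U^n)$ for $j=1,\dots,m$. Then
\[
\int_\U\prod_{j=1}^m|f_j(\lambda,\dots,\lambda)|^{p_j}\,dA_{mn-2}(\lambda)\le\prod_{j=1}^m\|f_j\|_{p_j}^{p_j}.
\]
The extremals are precisely the tuples $f_j(z)=c_j\prod_{i=1}^n(1-\overline az_i)^{-2/p_j}$, where $c_j\ne0$ and $a\in\U$ does not depend on $j$.
\end{theorem}

\begin{proof}
By Theorem \ref{TH.MAIN} with $\ell=1$ and $\Phi=x_1\cdots x_m$, it suffices to consider $p_1=\dots=p_m=2$. We have $\sum_{|\alpha|=k}(m)_\alpha/\alpha!=(mn)_k/k!$. The Cauchy--Schwarz inequality therefore gives
\[
\int_\U|F(\lambda,\dots,\lambda)|^2dA_{mn-2}(\lambda)
=\sum_{k\ge0}\frac{k!}{(mn)_k}\Big|\sum_{|\alpha|=k}a_\alpha\Big|^2
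\le\sum_\alpha\frac{\alpha!}{(m)_\alpha}|a_\alpha|^2,
\]
and we apply \eqref{BURBEA}. An extremal must have $f_j=c_jK(\cdot,w)$, and then $a_\alpha$ is proportional to $(m)_\alpha\overline w^\alpha/\alpha!$. For these coefficients the Cauchy--Schwarz step is an equality if and only if $w_1=\dots=w_n$.
\end{proof}

\subsection{Remarks}
The diagonal is only an example. By the same reasoning, if $m\ge1000n$, then \eqref{INEQ} holds with $\Phi=x_1\cdots x_m$ and all exponents for every measure $\nu$ such that $\int|F|^2d\nu$ is always bounded by the left side of \eqref{BURBEA}.

The degree need not be an integer. Kulikov \cite{KULIKOV} proved that $\int_\U|f|^2dA_{s-2}\le\|f\|_{2/s}^2$ for $s>1$. Extend this to $\U^n$ by the case $d=1$ of Theorem \ref{TH.MAIN}, restrict to the diagonal as above, and apply the case $\ell=1$ with $\Phi=x^s$. The result is
\[
\int_\U|f(\lambda,\dots,\lambda)|^{ps}\,dA_{sn-2}(\lambda)\le\|f\|_p^{ps},\quad 0<p<\infty,\ s\ge1000n .
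\]
For $p\ge2$ this also follows from \eqref{INEQ.BGOS} and Kulikov's inequalities between Bergman spaces.

If $t>s$, the duality of Lebesgue spaces shows that $C_{p,t}(\nu)^{s/t}$ is the supremum of $C_{p,s}(h\nu)$ over all $h\ge0$ in the unit ball of $L^{t/(t-s)}(\nu)$. Hence the degrees $s$ for which $C_{p,s}(\nu)$ is independent of $p$ for every finite $\nu$ form a half-line. By Theorem \ref{TH.ORDER} its endpoint $s_n$ satisfies
\[
\max\{2,\,2n/\pi^2\}\le s_n\le1000n,\quad n\ge2 .
\]
The number $1000$ was chosen to keep the estimates short. We have not been able to find the exact value of $s_n$; in particular, we do not know whether $s_2=2$.

\end{document}
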